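\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Smooth fibrations and K3 surfaces]{Smooth fibrations dominating general K3 surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
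\maketitle

\section{Introduction}
Varieties are over $\CC$ unless another field is named.

\subsection{Prologue: alterations without singular fibers}
Write $\cF_n$ for the moduli stack over $\ZZ[1/(2n-2)]$ of K3 surfaces $X$ with a primitive polarization $L$ of degree $L^2=2n-2$, see \cite{Rizov}. Our goal is the following result.

\begin{theorem}\label{Th:main}
Let $n\geq 4\cdot 10^6$. There is a dense open substack $\cU\subset\cF_n$ such that, for every prime $p$ and every $(X,L)\in\cU(\Fp)$, one can find
\begin{enumerate}
\item a smooth projective curve $B$ over $\Fp$,
\item a smooth projective morphism $Y\to B$ whose fibers are connected curves, and
\item a surjective morphism $Y\to X$.
\end{enumerate}
The genus of the fibers can be any integer $g$ with $65\sqrt n\leq g\leq n/30$.
\end{theorem}

So for all but finitely many $p$, the general K3 surface of degree $2n-2$ over $\Fp$ has an alteration which is fibered in curves with no singular fiber. The same holds for almost all reductions of a general K3 surface of this degree over a number field.

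\subsection{Plurifibrations and Bogomolov's conjecture}
De Jong \cite{DeJong} showed that every variety has an alteration which is a tower of families of nodal curves. In characteristic $0$, Abramovich \cite{Abramovich} replaced the alteration by a birational model which is a tower of twisted nodal curves, and is canonical once a rational plurifibration is chosen.

Are the nodes needed? A conjecture of Bogomolov says they are not: every projective variety should have an alteration which is a tower of \emph{smooth} families of curves (\cite{BB}, Conjecture 1). This is open already for surfaces. It holds for surfaces dominated by a product of curves, such as abelian and Kummer surfaces. To our knowledge no such domination is known for a general K3 surface.

The closest earlier work is that of Buonerba and Bogomolov \cite{BB}. Over finite fields they use the finiteness of class groups to reach a fibration with a single singular fiber. To remove that fiber they propose looking for complete curves of constant geometric genus in Severi varieties. They name general K3 surfaces as a case where this meets a difficulty, since there the curves of genus $g-1$ form a divisor among those of genus $g$. At the end of their \S2 they ask whether, for some Severi variety, the boundary can fail to be ample, or even be contractible. We show that for general K3 surfaces of large degree it is not even big, and that it becomes contractible on a suitable surface mapping to the Severi variety.

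\subsection{Changing the genus}
Here is the idea. Take a complete family of curves of geometric genus $g$ in $|L|$, and normalize its members. Now undo the normalization at one of the $n-g$ nodes. The result is a family lying in the boundary of the Severi variety of genus $g+1$. When $g$ is small compared with $n$, the degree of the boundary on the new family is smaller than on the old one, by a definite amount. We repeat this on the level of numerical classes. After $O(\sqrt n)$ steps the degree is negative, and the boundary is an exceptional divisor.

\subsection{The setup}\label{setup}
Let $(X,L)$ be a very general complex K3 surface of degree $2n-2$, with $n\geq 4\cdot 10^6$. Its Picard group is $\ZZ L$, so every member of $|L|\cong\PP^n$ is integral. For $0\leq g\leq n$ put $\nu=n-g$, and let $V_g\subset |L|$ be the closure of the locus of curves whose only singularities are $\nu$ nodes. We use four known facts.

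\begin{enumerate}
\item[\bf S1.] The set $V_g$ has dimension $g$, and consists of all the curves of geometric genus at most $g$ (Chen \cite{Chen}).
\item[\bf S2.] For $g\geq 4$ it is irreducible (Bruno and Lelli-Chiesa, \cite{BLC}, Theorem 1.2).
\item[\bf S3.] If a member of $|L|$ has hyperelliptic normalization of genus $g$, then $g\leq 2\sqrt n$ (Ciliberto and Knutsen, \cite{CK}, Theorem 3.1, for a $g^1_2$).
\item[\bf S4.] Let $Z\subset|L|$ be an irreducible family of curves of constant geometric genus. Let $f:F\to X$ be the normalization of a general member, and let $R$ be the divisor of zeros of $df$. Then $\dim Z\leq h^0(F,\omega_F(-R))$ (Arbarello and Cornalba, see \cite{DS}, \S2).
\end{enumerate}

Let $\overline N_g$ be the normalization of $V_g$, and let $h$ be the pullback of $\cO_{|L|}(1)$, which is ample. Denote by $U_g\subset\overline N_g$ the open set of curves of geometric genus exactly $g$. By Teissier's theorem on simultaneous normalization (see \cite{DS}, \S1), the normalization of the universal curve is smooth over $U_g$. So we are looking for complete curves in $U_g$.

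Let $\Delta_g\subset \overline N_g$ be the locus of curves whose only singularities are $\nu+1$ nodes, and put $N_g=U_g\cup\Delta_g$. By S1, this is an open subset of $\overline N_g$ whose complement has codimension at least $2$.

\subsection{Main results: complex version}
The heart of the paper is the following theorem.

\begin{theorem}\label{Th:poles}
Let $65\sqrt n\leq g\leq n/30$. There is a constant $C$ such that, for all $m\geq0$, every section of $mh$ on $U_g$ has a pole of order at most $Cm$ along $\Delta_g$.
\end{theorem}

In particular the spaces $H^0(U_g,mh)$ are finite dimensional, and $U_g$ has no nonconstant regular function. A general statement converts such a bound into geometry.

\begin{proposition}\label{Prop:surface}
Let $W$ be a smooth projective variety of dimension $d\geq 2$, let $\Delta$ be a reduced divisor, and let $A$ be very ample. Assume that for some integer $t\geq 0$ we have
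$$H^0(W\smallsetminus\Delta,\,mA)=H^0(W,\,m(A+t\Delta))\qquad\text{for all } m\geq0.$$
Then there are a smooth projective surface $S$ and a morphism $\varphi:S\to W$ such that
\begin{enumerate}
\item $\varphi^{-1}\Delta$ is a curve with negative definite intersection matrix, and
\item $\varphi^*H$ is big for every nef and big divisor $H$ on $W$.
\end{enumerate}
\end{proposition}

This is in the spirit of the Fekete--Szeg\H o theorems of Cantor and Rumely, see \cite{Rumely}. Combining the two results we obtain:

\begin{corollary}\label{Cor:complex}
Let $X$ and $g$ be as in Theorem \ref{Th:poles}.
\begin{enumerate}
\item There are a smooth projective surface $S$ and a morphism $S\to\overline N_g$ with two-dimensional image, such that the preimage of $\overline N_g\smallsetminus U_g$ is a negative definite curve $Z$.
\item For every $\epsilon>0$ there are a smooth projective surface $Y$, a fibration $Y\to B$ in nodal curves of genus $g$, and a surjection $Y\to X$, such that the total number of nodes in the fibers is less than $\epsilon\deg(Y/X)$.
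\end{enumerate}
\end{corollary}

In (2) the genus does not depend on $\epsilon$. Thus Bogomolov's conjecture for $X$ holds asymptotically over $\CC$.

\subsection{What is left open}
We do not prove the conjecture for K3 surfaces in characteristic $0$. The passage from $S$ to a complete curve uses Artin's contraction theorem, which is special to $\Fp$. Nor do we treat special K3 surfaces or surfaces of general type. The argument needs the boundary of the Severi variety to be irreducible, and for this it depends on the theorem S2 of the preprint \cite{BLC}. The numerical constants have not been optimized.

\section{Proofs}

\subsection{The boundary}
Let $C\in|L|$ have normalization $f:F\to X$ of genus $g$. Its adjoint ideal $\cA\subset\cO_X$ has colength $n-g$, and there is an exact sequence
$$0\to\cO_X\to\cA\otimes L\to f_*\omega_F\to0.$$
Hence $h^0(\cA\otimes L)=g+1$, and so
\begin{equation}\label{Eq:adjoint}
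H^0(X,L)\to L\otimes\cO_X/\cA\quad\text{is surjective.}
\end{equation}
In particular the nodes of any member of $|L|$ impose independent conditions.

At a curve with $\nu+1$ nodes, their smoothing parameters $t_0,\ldots,t_\nu$ are therefore part of a coordinate system on $|L|$. Locally $V_g$ is the union over $i$ of the smooth branches $\{t_j=0 \text{ for } j\neq i\}$. It follows that $N_g$ is smooth along $\Delta_g$, and that $\Delta_g$ is the variety of pairs consisting of a $(\nu+1)$-nodal curve and one of its nodes.

Let $\cC\subset X\times N_g$ be the universal curve and let $Y_g$ be its normalization. Then $\pi:Y_g\to N_g$ is a family of integral curves of genus $g$. It is smooth over $U_g$. Over $\Delta_g$ it has one node, with local equation $xy=t_i$.

\begin{lemma}\label{Lem:irr}
If $8\sqrt n\leq g<n$, then $\Delta_{g+1}$ is irreducible.
\end{lemma}

\begin{proof}
Let $I$ be the variety of tuples $(C,z_1,\ldots,z_\nu)$, where $C\in|L|$ and the $z_i$ are distinct nodes of $C$. Other singularities are allowed. By \eqref{Eq:adjoint}, $I$ is smooth of pure dimension $g$. It is quasi-finite over $V_g$, so a dense open subset of $I$ is a torsor under the symmetric group $\mathfrak S_\nu$ over an open subset of $V_g$. We show that $I$ is irreducible. By S2 it suffices to find one component which is preserved by $\mathfrak S_\nu$.

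Let $\mu$ be the largest integer with $(\mu+2)(\mu+3)/2\leq n$, and fix $x\in X$. Some member of $|L|$ has multiplicity at least $\mu+2$ at $x$. Its adjoint ideal lies in $\fm_x^{\mu+1}$, so $L$ separates $\mu$-jets at $x$ by \eqref{Eq:adjoint}. Take local coordinates $u=(u_1,u_2)$ at $x$, trivialize $L$ there, and choose sections $s_\alpha\equiv u^\alpha \bmod \fm_x^{\mu+1}$ for $|\alpha|\leq\mu$. For a polynomial $Q=\sum q_\alpha u^\alpha$ of degree at most $\mu$, put
$$Q_\epsilon(u)=\sum q_\alpha\,\epsilon^{-|\alpha|}s_\alpha(\epsilon u).$$
This is holomorphic in $(Q,\epsilon,u)$ for small $\epsilon u$, and $Q_0=Q$. For $\epsilon\neq0$ it is the equation of a member of $|L|$ in rescaled coordinates.

A general rational plane curve of degree $\mu$ has $(\mu-1)(\mu-2)/2$ nodes. This number is at least $\nu$, because
$$n-\frac{(\mu-1)(\mu-2)}2<5\mu+5\leq5\sqrt{2n}\leq g.$$
The monodromy on these nodes is the full symmetric group (\cite{Harris}, \S1). Fix such a curve $Q=0$, with nodes $z_1,\ldots,z_\nu$ in $\CC^2$. Then the tuple $(Q,z_1,\ldots,z_\nu)$ can be joined to each of its permutations by a path of such tuples.

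Now consider the space of tuples $(Q,\epsilon,z_1,\ldots,z_\nu)$ such that the $z_i$ are distinct nodes of $Q_\epsilon=0$. The nodes of an integral plane curve of degree $\mu$ impose independent conditions on curves of degree $\mu$. Hence, along our paths, this space is smooth and the invariant function $\epsilon$ is a submersion. The paths therefore deform to the nearby fibers of $\epsilon$. We obtain a point of $I$ which is connected to all of its permutations.
\end{proof}

\subsection{Tautological classes}
By an \emph{admissible family of genus $g$} we mean a flat projective morphism $\pi:Y\to T$ together with a morphism $f:Y\to X$, such that
\begin{itemize}
\item the fibers are integral curves of arithmetic genus $g$, with at most nodes and ordinary cusps, and
\item $f$ maps each fiber birationally onto a member of $|L|$.
\end{itemize}
Such a family gives a morphism $T\to|L|$, hence a line bundle $h$ on $T$. Write $\omega=\omega_{Y/T}$, and write $L$ for $f^*L$. Using Deligne's pairing we define further line bundles, in additive notation:
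$$\beta=\langle\omega,L\rangle,\qquad\kappa=\langle\omega,\omega\rangle,\qquad\lambda=\det\pi_*\omega,\qquad\delta=12\lambda-\kappa.$$
All of them commute with base change. When $T$ is normal, $\beta$ and $\kappa$ are the divisor classes $\pi_*(\omega\cdot L)$ and $\pi_*(\omega^2)$. For the family $Y_g\to N_g$, Mumford's formula gives $\delta\sim\Delta_g$.

We use three more classes, analogous to those studied by Diaz and Harris for plane curves \cite{DH}:
\begin{equation}\label{Eq:classes}
\psi_g=\beta+(2g-2)h-\kappa,\qquad e=(4n-4)h-\beta,\qquad\rho=\kappa+24h-\delta.
\end{equation}
Let us interpret them on $N_g$. In doing so we may discard subsets of codimension $2$ in $N_g$.

{\sc Double points.} Let $D\subset Y_g$ be the closure of the preimage of the nodes of the general curve. It is finite of degree $2\nu$ over $N_g$, and it avoids the singular points of the fibers of $\pi$. The divisor $\cC\subset X\times N_g$ has class $L+h$ and has normal crossings in codimension $1$. So adjunction gives $D\sim L+h-\omega$. Also $\pi_*f^*[x]=h$ for any point $x\in X$, whence $\pi_*(L^2)=(2n-2)h$. Therefore
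$$\pi_*(\omega\cdot D)=\psi_g,\qquad\pi_*(L\cdot D)=e.$$

{\sc Ramification.} The differential of $f$ along the fibers is a section of $f^*T_X\otimes\omega$ which vanishes in codimension $2$. The second Chern class of this bundle is $\omega^2+f^*c_2(X)$, with direct image $\kappa+24h$. The section has a simple zero along the nodes over $\Delta_g$, which contributes $\delta$. Thus $\rho$ is the class of an effective divisor, namely the direct image of the cycle of zeros of $df$ in the smooth fibers.

\subsection{Gluing a node}
From now on we also regard $h,\beta,\kappa,\delta$ as the coordinate functions on $\QQ^4$. Then \eqref{Eq:classes} defines linear forms $\psi_g,e,\rho$. Any linear form $M$ determines a $\QQ$-line bundle on the base of an admissible family. We call $M$ \emph{effective on $N_g$} if some positive multiple of it has a nonzero section on $N_g$.

Define a linear map $\Phi_g:\QQ^4\to\QQ^4$ by
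$$\Phi_g(h,\beta,\kappa,\delta)=\Bigl(h,\ \ \beta+\frac e\nu,\ \ \kappa+\frac{\psi_g+\rho}\nu,\ \ \delta+\frac{5\rho-\psi_g}\nu\Bigr).$$

\begin{lemma}\label{Lem:glue}
Let $8\sqrt n\leq g<n$. Suppose that a positive multiple of $M$ has a section $s$ on $N_{g+1}$ which does not vanish identically on $\Delta_{g+1}$. Then $M\circ\Phi_g$ is effective on $N_g$.
\end{lemma}

\begin{proof}
{\sc Construction of the glued family.} Let $T$ be the normalization of $D$, with its finite map $\tau:T\to N_g$ of degree $2\nu$. Let $Y\to T$ be the pullback of $Y_g$. The two branches of a node give sections $\sigma_1,\sigma_2$ in the smooth locus of $Y\to T$, with $f\sigma_1=f\sigma_2$. The divisor $\Sigma=\sigma_1+\sigma_2$ is reduced, so $f|_\Sigma$ factors through $T$. Put $c=\sigma_1^*(\sigma_2)$, an effective Cartier divisor on $T$. Then $\cO_\Sigma/\cO_T\cong\cO_T(-c)$.

Define $Y'$ by pinching $\Sigma$ to a section. That is, $\cO_{Y'}$ consists of the functions on $Y$ whose restriction to $\Sigma$ comes from $T$. We have an exact sequence
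\begin{equation}\label{Eq:pinch}
0\to\cO_{Y'}\to\cO_Y\to\cO_T(-c)\to0.
\end{equation}
So $Y'$ is flat over $T$, and its formation commutes with base change. Each fiber acquires one new singular point: a node where $\sigma_1\neq\sigma_2$, and an ordinary cusp where $\sigma_1=\sigma_2$. The map $f$ descends to $Y'$. Thus $Y'\to T$ is an admissible family of genus $g+1$.

{\sc Restriction of the section.} A dense open subset of $T$ is an \'etale double cover of $\Delta_{g+1}$, and over it $Y'$ is the pullback of $Y_{g+1}$. So $s$ gives a rational section on $T$ of the corresponding line bundle for $Y'$. By Lemma \ref{Lem:irr} it is nonzero on every component of $T$. We claim that it is regular.

Admissible maps of genus $g+1$ have ample dualizing sheaf and no automorphisms. The usual Hilbert scheme construction therefore represents them by an algebraic space $\cP$ of finite type. It is quasi-finite over $|L|$, since a curve has only finitely many partial normalizations with at most nodes and ordinary cusps. Let $\cP'$ be the normalization of the closure of the image of $N_{g+1}$ in $\cP$. It maps quasi-finitely and dominantly to $\overline N_{g+1}$.

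The total space of the universal family over $\cP'$ is normal, since the base is normal, the fibers are reduced, and the general fiber is smooth. So it is the normalization of the universal member of $|L|$. The same holds for the pullback of $Y_{g+1}$, so the two families agree over the preimage of $N_{g+1}$. The complement of this preimage has codimension at least $2$, and hence $s$ extends to all of $\cP'$. Finally, $T\to\cP$ lifts to $\cP'$ generically, through $\Delta_{g+1}$. It then lifts everywhere, as $T$ is normal and $\cP'\to\cP$ is finite. This proves the claim.

{\sc The classes on $T$.} We mark the classes of $Y'$ by primes. The pullback of $\omega_{Y'/T}$ to $Y$ is $\omega(\Sigma)$. By \eqref{Eq:pinch} and duality, $\lambda'=\lambda+c$. Put $w=\sigma_1^*\omega+\sigma_2^*\omega$. Using $\sigma_i^*(\sigma_i)=-\sigma_i^*\omega$, we find
$$h'=h,\qquad\beta'=\beta+\sigma_1^*L+\sigma_2^*L,\qquad\kappa'=\kappa+w+2c,\qquad\delta'=\delta-w+10c.$$

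{\sc The classes on $N_g$.} Each $\sigma_i$ maps $T$ birationally onto $D$. Hence $\tau_*w=2\psi_g$ and $\tau_*(\sigma_1^*L+\sigma_2^*L)=2e$. We check that $\tau_*c=\rho$.

Both $\tau_*c$ and the divisor representing $\rho$ are supported on the locus in $U_g$ where $f$ fails to be an immersion on the fiber. At a general point of a divisorial component of this locus, S4 gives $h^0(\omega_F(-R))\geq g-1$. By S3 the curve $F$ is not hyperelliptic, so $R$ is a single reduced point. Near this point, in suitable analytic coordinates, the family of maps is
$$x=x_0(t)+u^2,\qquad y=a(u^2,t)+u\,b(u^2,t),$$
where $t$ denotes coordinates on the base. The zero scheme of $df$ is $u=b=0$, with direct image $\operatorname{div}b(0,t)$. On the other hand $D$ has equation $b(u^2,t)=0$, and the sections $\sigma_1,\sigma_2$ are given by $u$ and $-u$. So $c=\operatorname{div}u$. By Weierstrass preparation, the norm of $u$ is $b(0,t)$ up to a unit. Thus $\tau_*c=\rho$.

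Altogether, $\tau_*(h',\beta',\kappa',\delta')=2\nu\,\Phi_g(h,\beta,\kappa,\delta)$. So the direct image of the divisor of $s$ on $T$ is an effective divisor whose class is a positive multiple of $M\circ\Phi_g$.
\end{proof}

\subsection{Proof of Theorem \ref{Th:poles}}
Put $g_0=\lceil8\sqrt n\,\rceil$. All genera in this proof lie between $g_0$ and $n/30$. Call a vector $v\in\QQ^4$ \emph{$g$-positive} if $M(v)\geq0$ for every form $M$ which is effective on $N_g$. Let $K_g\subset\QQ^4$ be the convex cone defined by
$$h>0,\qquad e\geq0,\qquad\psi_g>0,\qquad0\leq\rho\leq\frac{3g}n\,\psi_g.$$

{\sc Complete intersection curves.} Let $B\subset\overline N_g$ be a general complete intersection curve of very ample divisors. It lies in $N_g$. Let $u_g\in\QQ^4$ be the vector of degrees of $h,\beta,\kappa,\delta$ on $B$. Since $B$ moves in a covering family, $u_g$ is $g$-positive. It satisfies $h>0$, $\delta>0$, $\rho\geq0$ and $e\geq0$, the last because $L$ is nef.

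On the surface $\pi^{-1}B$, the class $\omega/(2g-2)-L/(2n-2)$ has degree $0$ on the fibers. By the Hodge index theorem its square is at most $0$. This reads
$$\beta\geq\frac{n-1}{2(g-1)}\,\kappa+(g-1)h.$$
Put $a=\frac{n-1}{2(g-1)}-1$. In our range of genera, $n/(3g)\leq a\leq(g-1)/8$. So at $u_g$ we have
\begin{equation}\label{Eq:hodge}
\psi_g\ \geq\ a\kappa+3(g-1)h\ \geq\ a(\kappa+24h)\ \geq\ \frac n{3g}\,(\rho+\delta).
\end{equation}
In particular $u_g\in K_g$.

{\sc The effect of gluing.} Let $v\in K_g$ with $g+1\leq n/30$. Write $\psi=\psi_g(v)$ and $\psi'=\psi_{g+1}(\Phi_gv)$, and similarly for the other forms. From the definitions,
$$e'=\Bigl(1-\frac1\nu\Bigr)e,\qquad\rho'=\Bigl(1-\frac4\nu\Bigr)\rho+\frac{2\psi}\nu,\qquad\psi'=\psi+2h+\frac{e-\psi-\rho}\nu.$$
Since $\rho\leq\psi/10$ and $0.9\,n\leq\nu\leq n$, we get
\begin{equation}\label{Eq:step}
\psi'\geq\Bigl(1-\frac2n\Bigr)\psi,\qquad\delta'\leq\delta-\frac\psi{2n}.
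\end{equation}
Moreover
$$0\leq\rho'\leq\frac{3g+2.5}n\,\psi\leq\frac{3(g+1)}n\Bigl(1-\frac2n\Bigr)\psi\leq\frac{3(g+1)}n\,\psi'.$$
Thus $\Phi_g(K_g)\subset K_{g+1}$.

{\sc The recursion.} We construct $g$-positive vectors $v_g\in K_g$, starting with $v_{g_0}=u_{g_0}$. Given $v_g$, put $w_{g+1}=\Phi_g(v_g)$. Let $M$ be effective on $N_{g+1}$, and represent it by an effective $\QQ$-divisor. The boundary $\Delta_{g+1}$ is irreducible, and we let $k\geq0$ be its coefficient in this divisor. Then $M-k\delta$ is effective, and Lemma \ref{Lem:glue} applies to it. Hence
$$(M-k\delta)(w_{g+1})\geq0.$$
There are two cases.
\begin{enumerate}
\item If $\delta(w_{g+1})\geq0$, then $M(w_{g+1})\geq0$. We set $v_{g+1}=w_{g+1}$.
\item If $\delta(w_{g+1})<0$, we set $v_{g+1}=w_{g+1}+tu_{g+1}$, with $t>0$ chosen so that $\delta(v_{g+1})=0$. Then $M(v_{g+1})=(M-k\delta)(v_{g+1})\geq0$.
\end{enumerate}
In both cases $v_{g+1}$ is $(g+1)$-positive and lies in $K_{g+1}$.

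{\sc The boundary degree becomes negative.} Note that $8g_0\leq65\sqrt n\leq n/30$. Suppose that the first $7g_0$ steps all fall under case (1), and write $\psi_0=\psi_{g_0}(u_{g_0})$. By \eqref{Eq:step}, we have $\psi_g(v_g)\geq0.9\,\psi_0$ throughout these steps. So $\delta$ drops by at least $3.15\,g_0\psi_0/n$ in total. But by \eqref{Eq:hodge} its initial value is at most $3g_0\psi_0/n$, a contradiction.

So case (2) occurs within $7g_0$ steps. Once it has occurred, \eqref{Eq:step} shows that it occurs at every later step. Therefore
$$\delta(w_g)<0\qquad\text{for}\quad65\sqrt n\leq g\leq n/30.$$

Finally, let $s$ be a section of $mh$ on $U_g$ with a pole of order exactly $k$ along $\Delta_g$. Then $s$ is a section of $mh+k\delta$ on $N_g$ which does not vanish identically on $\Delta_g$. Lemma \ref{Lem:glue} gives $mh(w_g)+k\delta(w_g)\geq0$. The theorem follows, with $C=h(w_g)/|\delta(w_g)|$. \qed

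\subsection{Proof of Proposition \ref{Prop:surface}}
We recall three facts about a big class $M$ on a smooth projective variety $W$ of dimension $d$.
\begin{enumerate}
\item[\bf V1.] The volume is a $C^1$ function on the big cone, with derivative $d\,\langle M^{d-1}\rangle$ at $M$ (\cite{BFJ}, Theorem A). Here $\langle M^{d-1}\rangle$ is the positive intersection product. If $N$ is nef on a modification of $W$ and $M-N$ is effective, then $N^{d-1}\cdot A\leq\langle M^{d-1}\rangle\cdot A$ for $A$ ample.
\item[\bf V2.] If $M$ is rational and $E$ is a prime divisor, then $\langle M^{d-1}\rangle\cdot E$ is the restricted volume $\vol_{W|E}(M)$ (\cite{BFJ}, Theorem B).
\item[\bf V3.] If this restricted volume is positive, it is the limit of $(M_j/j)^{d-1}\cdot\widetilde E$ as $j$ becomes large and divisible. Here $M_j$ is the moving part of $|jM|$ on a resolution of its base ideal, and $\widetilde E$ is the strict transform of $E$ (\cite{ELMNP}, Theorems 2.13 and 5.7).
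\end{enumerate}
We suppress pullbacks from the notation. On any modification of $W$, the \emph{boundary} is the preimage of $\Delta$. The proof compares two polarizations. The first one has small degree on the boundary.

\begin{lemma}\label{Lem:upper}
Let $\eta>0$. There are a smooth projective modification $W'\to W$ and a semiample $\QQ$-divisor $P$ on $W'$ such that
\begin{enumerate}
\item $P-A$ is $\QQ$-linearly equivalent to an effective divisor, and
\item $P^{d-1}\cdot D\leq\eta$ for every effective real divisor $D$ supported on the boundary with $A-D$ pseudoeffective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=A+t\Delta$ and $\gamma=\langle M^{d-1}\rangle$. By assumption $\vol(M+s\Delta)$ is constant for $s\geq0$. By V1 and V2, the class $\gamma$ has degree $0$ on each component of $\Delta$.

We use the asymptotic multiplier ideals $\cJ_m=\cJ(\|mM\|)$. They have the following properties (\cite{Lazarsfeld}, 11.1.8, 11.2.4 and 11.2.13). The base ideal of $|jmM|$ is contained in $\cJ_m^j$ for all $j\geq1$. There is also an integer $k>0$, independent of $m$, such that $\cO(mM+kA)\otimes\cJ_m$ is globally generated.

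In particular $\cJ_m\supset\cO(-mt\Delta)$. Let $W'\to W$ be a log resolution of $\cJ_m$ which is an isomorphism outside $\Delta$. Write $\cJ_m\cO_{W'}=\cO(-F)$, and put
$$P=M+\frac kmA-\frac1mF.$$
This is semiample, and (1) holds since $F\leq mt\Delta$. By V1, for large $m$ we have
$$P^{d-1}\cdot A\ \leq\ \bigl\langle(M+\tfrac kmA)^{d-1}\bigr\rangle\cdot A\ \leq\ \gamma\cdot A+\eta.$$
Every section of $jmM$ vanishes along $jF$. So for any prime divisor $\Gamma\not\subset\Delta$ on $W$, with strict transform $\Gamma'$, V2 gives
$$\gamma\cdot\Gamma=\vol_{W|\Gamma}(M)\leq P^{d-1}\cdot\Gamma'.$$

To prove (2), we may decrease $D$ slightly and assume that it is rational and that $A-D$ is big. Write $A\sim_\QQ D+G$ with $G$ effective. Apply the last inequality to the components of $G$ outside the boundary. Since $P$ is nef and $\gamma$ vanishes on the components of $\Delta$, we get $P^{d-1}\cdot G\geq\gamma\cdot A$. Hence $P^{d-1}\cdot D\leq\eta$.
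\end{proof}

Fix $W'$ and $P$ as in the lemma, with $\eta=A^d/(4d)$. We next find a smaller polarization which has larger degree on every boundary component. The argument borrows the variational method for Monge--Amp\`ere equations, compare \cite{BFJ2}.

\begin{lemma}\label{Lem:lower}
There are a smooth projective modification $W''\to W'$ and an ample $\QQ$-divisor $Q$ on $W''$ such that
\begin{enumerate}
\item $P-Q$ is $\QQ$-linearly equivalent to an effective divisor, and
\item $Q^{d-1}\cdot E>P^{d-1}\cdot E$ for every component $E$ of the boundary of $W''$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisors $D$ appearing in Lemma \ref{Lem:upper}(2) form a compact set. Let $D_0$ maximize on this set the function
$$\vol(A-D)+2d\,P^{d-1}\cdot D.$$
Its value at $0$ is $A^d$, while its value is at most $A^d/2$ wherever $\vol(A-D)=0$. So $M=A-D_0$ is big, and we may increase $D_0$ slightly along any boundary component $E$ of $W'$. By V1 and maximality,
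$$\langle M^{d-1}\rangle\cdot E\geq2\,P^{d-1}\cdot E.$$
Replace $D_0$ by a nearby effective rational divisor. We still have $\langle M^{d-1}\rangle\cdot E>P^{d-1}\cdot E$ for all those $E$ with $P^{d-1}\cdot E>0$.

By V2 and V3, on a suitable $W''$ the class $M_j/j$ satisfies inequality (2) on the strict transforms of these $E$. Choose an ample $\QQ$-divisor $H$ on $W''$ with $M-H$ effective, and put $Q=(1-\epsilon)M_j/j+\epsilon H$ for a small rational $\epsilon>0$. The inequalities persist. On the remaining boundary components of $W''$ we have $P^{d-1}\cdot E=0$, so (2) holds there because $Q$ is ample. Statement (1) follows from $P-Q=(P-A)+D_0+(M-Q)$.
\end{proof}

We can now construct the surface. Choose $r>0$ such that $rP$ and $rQ$ are globally generated line bundles. Consider the $\PP^1$-bundle
$$q:\PP\bigl(\cO(rP)\oplus\cO(rQ)\bigr)\to W'',$$
with tautological quotient class $\xi$. Then $\xi$ is globally generated, and
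$$q_*(\xi^{j+1})=r^j\sum_{i=0}^jP^iQ^{j-i}.$$
As $Q$ is ample, $\xi$ is big, and so is its restriction to $q^{-1}E$ for any prime divisor $E$.

Write $P-Q\sim_\QQ G$ with $G$ effective, and let $S$ be the intersection of $d-1$ general members of $|\xi|$. By Bertini's theorem $S$ is a smooth connected surface. Moreover the boundary components $E$ cut out distinct integral curves $C_E=S\cap q^{-1}E$. We compute
$$G\cdot C_E=r^{d-2}\,(P-Q)\cdot\sum_{i=0}^{d-2}P^iQ^{d-2-i}\cdot E=r^{d-2}\,(P^{d-1}-Q^{d-1})\cdot E<0.$$
Let $\sum a_EC_E$ be the part of $G|_S$ supported on these curves. The rest of $G|_S$ meets them nonnegatively, so
$$\Bigl(\sum a_EC_E\Bigr)\cdot C_{E'}<0\qquad\text{for all }E'.$$
This forces all $a_E>0$. It then implies, by the standard criterion, that the matrix $(C_E\cdot C_{E'})$ is negative definite. Finally, if $H$ is nef and big on $W$, then $(H|_S)^2\geq r^{d-2}H^2\cdot Q^{d-2}>0$. \qed

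\subsection{Proof of Corollary \ref{Cor:complex}}
Take a resolution $W\to\overline N_g$ on which the preimage of $\overline N_g\smallsetminus U_g$ is a divisor $\Delta$. Since $U_g$ is normal, $H^0(W\smallsetminus\Delta,mh)=H^0(U_g,mh)$. Fix an effective Cartier divisor $\Gamma$ on $\overline N_g$ containing $\Delta_g$. By Theorem \ref{Th:poles}, the poles of these sections are bounded by $m\lceil C\rceil\Gamma$. This bound pulls back to $W$.

Let $A$ be very ample on $W$. As $h$ is big, $kh-A$ has a nonzero section for some $k$. Multiplying by its $m$-th power, we see that the sections of $mA$ on $W\smallsetminus\Delta$ also have poles bounded linearly in $m$. So Proposition \ref{Prop:surface} applies. It gives (1), with $h^2>0$ on $S$.

For (2), let $H$ be ample on $S$. Since $Z$ is negative definite, we can add to $H$ an effective $\QQ$-divisor supported on $Z$ to obtain a nef and big class $H_0$ orthogonal to all the components of $Z$. By the properness of the stack of stable maps, the smooth family over $S\smallsetminus Z$ extends to a family of stable maps over some smooth projective alteration $S'\to S$. Its discriminant divisor $\delta'$ is supported over $Z$. So $H_0\cdot\delta'=0$, while $H_0\cdot h>0$.

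Let $H'$ be ample on $S'$, and let $B$ be a general curve in a large multiple of $H_0+\theta H'$, where $\theta>0$ is rational. Take for $Y$ the minimal resolution of the family over $B$. Its fibers have $\delta'\cdot B$ nodes in total, and $\deg(Y/X)=h\cdot B$. The ratio of these two numbers tends to $0$ with $\theta$. \qed

\subsection{Proof of Theorem \ref{Th:main}}
There are finitely many values of $g$, so we may fix one. The stack $\cF_n$ is smooth over $\ZZ[1/(2n-2)]$ with irreducible generic fiber, hence irreducible. Choose a very general complex point $(X,L)$ lying over its generic point.

Let $S$ and $Z$ be as in Corollary \ref{Cor:complex}(1). We have a morphism $S\to|L|$ with $h^2>0$. Over $S\smallsetminus Z$ we have a smooth projective family of connected curves of genus $g$, which surjects onto the pullback of the universal member of $|L|$.

Spread all of this out over a finitely generated ring $R\subset\CC$. After localizing $R$, these properties hold in every geometric fiber. We may also assume that in every geometric fiber $S$ is smooth and connected, and that the components of $Z$ remain integral with the same intersection matrix. The morphism $\Spec R\to\cF_n$ is dominant. By Chevalley's theorem its image contains a dense open substack $\cU$.

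A point of $\cU(\Fp)$ lifts to a homomorphism $R\to\Fp$. We specialize along it and keep the notation. By Artin's theorem (\cite{Artin}, Theorem 2.9), a negative definite curve on a smooth projective surface over $\Fp$ can be contracted to finitely many points of a normal \emph{projective} surface. Apply this to $Z$, and take a general hyperplane section of the contracted surface. We obtain a smooth complete curve $B\subset S\smallsetminus Z$ with $B^2>0$. By the Hodge index theorem $h\cdot B>0$.

Let $Y\to B$ be the restriction of our smooth family. The map $B\to|L|$ is not constant, so the images of the fibers sweep out $X$. Thus $Y\to X$ is surjective. \qed

\end{document}
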